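# De Rham $(\varphi,\Gamma)$-modules without a discrete valuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger classified the de Rham $(\varphi,\Gamma_K)$-modules by filtered $(\varphi,N,G_K)$-modules when $K$ is discretely valued with perfect residue field. We classify them over every complete non-perfectoid field $K$ whose cyclotomic extension has perfectoid completion, with no condition on the value group or on the defect. Finite extensions are replaced by algebraic extensions of finite depth, and the operator $N$ disappears. The admissible objects correspond to the étale ones.

The main step is that, over any field of finite dimension, a de Rham representation becomes crystalline over an extension of finite depth. We also show that Berger's statement, in its original form, fails whenever the valuation is not discrete.

**Contents.** Introduction. I. Reminders and complements. II. Construction of $(\varphi,\Gamma_K)$-modules. III. Construction of filtered $(\varphi,G_K)$-modules. IV. Frobenius slopes. V. Applications to $p$-adic representations. Appendix: list of notation.

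## Introduction

Let $K\supset\mathbf Q_p$ be a field that is complete for a real valuation $v$ with $v(p)=1$. The valuation need not be discrete, and $K$ may have defect. Let $C$ be the completion of $\overline K$. For $K\subset L\subset\overline K$, put $G_L=\mathrm{Gal}(\overline K/L)$ and $L_n=L(\mu_{p^n})$, $n\le\infty$. Put $\Gamma_K=\mathrm{Gal}(K_\infty/K)$.

### Filtered $(\varphi,G_K)$-modules and $(\varphi,\Gamma_K)$-modules

The theory of $(\varphi,\Gamma_K)$-modules applies when $\widehat K_\infty$ is perfectoid. If $K$ itself is perfectoid, the de Rham condition is empty. We say that $K$ is *of cyclotomic type* in the remaining case: $\widehat K_\infty$ is perfectoid and $K$ is not. Discretely valued fields with perfect residue field are of this type. So are all non-perfectoid closed subfields of $\mathbf C_p$, such as the completed tame closure of $\mathbf Q_p$.

For discretely valued fields with perfect residue field, Berger [Be1, théorème A] proved that filtered $(\varphi,N,G_K)$-modules are equivalent to $(\varphi,\Gamma_K)$-modules with locally trivial connection, that is, to de Rham $(\varphi,\Gamma_K)$-modules. We extend this classification to all fields of cyclotomic type.

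The *depth* of a finite extension $M/L$ is
$$\delta(M/L)=\inf_{x\in M^\times}\bigl(v(\mathrm{Tr}_{M/L}\,x)-v(x)\bigr).$$
The depth of an algebraic extension is the supremum over its finite subextensions. We call the extension *shallow* if its depth is finite. For $K$ of cyclotomic type, $L/K$ is shallow exactly when $\widehat L$ is not perfectoid (Corollary I.2.3).

Let $B$ be the period ring of Fargues and Fontaine, and let $K_0^{\rm sh}$ be the union of the rings $B^{G_L}$ for $L/K$ shallow. This ring takes the place of $K_0^{\rm nr}$. The two categories that we compare are:

1. the *filtered $(\varphi,G_K)$-modules*, which are $\varphi$-modules $D$ over $K_0^{\rm sh}$ with an action of $G_K$ that becomes trivial over a shallow extension, and with a filtration on a $K$-vector space $D_K$ (§II.2);
2. the de Rham $(\varphi,\Gamma_K)$-modules (§I.3).

**Theorem A.** *For every field $K$ of cyclotomic type, the $\otimes$-functor $D\mapsto\mathcal M(D)$ is an equivalence from the category of filtered $(\varphi,G_K)$-modules to the category of de Rham $(\varphi,\Gamma_K)$-modules.*

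**Theorem B.** *Under this equivalence, the admissible objects correspond to the étale $(\varphi,\Gamma_K)$-modules.*

### Application to $p$-adic representations

The monodromy theorem behind Theorem A holds for more fields. We say that $K$ has *finite dimension* if there are $T_1,\dots,T_m\in K^\times$ such that $K_\infty(T_1^{1/p^\infty},\dots,T_m^{1/p^\infty})$ has perfectoid completion. This covers:

- the fields of cyclotomic type;
- the discretely valued fields whose residue field has a finite $p$-basis;
- the completed residue fields of the points of rigid spaces over these fields;
- the completions of the algebraic extensions of all of the above.

A representation $V$ of $G_K$ is *de Rham* if $B_{\rm dR}\otimes V$ contains a stable $B_{\rm dR}^+$-lattice whose reduction modulo $t$ has an invariant basis. For $K$ of cyclotomic type this is Fontaine's condition. For the stalk of a de Rham local system, the horizontal sections give such a lattice [Sc, §7]. We say that $V$ is *crystalline over $L$* if $B_{\rm cris}\otimes V$ has a basis fixed by $G_L$.

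**Theorem C.** *If $K$ has finite dimension, every de Rham representation of $G_K$ is crystalline over a shallow extension of $K$. The converse holds if $K_\infty/K$ is not shallow.*

So for $K$ of cyclotomic type, *de Rham means crystalline over a non-perfectoid algebraic extension*. Write $G^u$ for the upper ramification subgroups of $G_{\mathbf Q_p}$.

**Corollary.** *Let $H$ be a closed subgroup of $G_{\mathbf Q_p}$ containing some $G^u$. A $p$-adic representation of $H$ is de Rham if and only if its restriction to $G^w$ is crystalline for $w\gg0$.*

Even for $H=G_{\mathbf Q_p}$, no logarithm is needed here. The last theorem shows that the category in Theorem A has to be larger than Fontaine's.

**Theorem D.** *Let $K$ be of cyclotomic type and not discretely valued. There is a de Rham extension of $\mathbf Q_p$ by $\mathbf Q_p(1)$ whose $(\varphi,\Gamma_K)$-module comes from no filtered $(\varphi,N,G_K)$-module.*

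The monodromy theorem underlying [Be1] has other proofs [Co, FF, ABLRS]. It has been extended to discretely valued fields with imperfect residue field [Mo, Oh] and to families of coefficients [BC1, Mi]. It has also been extended to local systems on smooth rigid spaces over a discretely valued field [Sh, DMY, Du]. At a point whose residue field is not discretely valued, these last results concern representations that spread out to a de Rham local system on a neighbourhood, and they produce a finite cover. Theorem C applies to all de Rham representations of the residue field, and its conclusion is different.

The proof uses neither these results nor $p$-adic differential equations. Its starting point is that the tilts of the shallow extensions of $K$ are dense in $C^\flat$. So, after a shallow extension, the Galois group fixes many points of the Fargues–Fontaine curve near $\infty$. The de Rham periods converge at these points. Modifying the bundle there reduces the problem to a form of Sen's theorem.

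Several ingredients are adapted from earlier work.

- The depth and Lemma I.2.1 are due to Hyodo [Hy] for discrete valuations.
- Corollary I.2.2 and Proposition I.2.4 are forms of theorems of Tate [Ta] and Sen [Se]. Normalized traces over general valuation fields were studied by He [He].
- The convergence of periods near $\infty$ is studied in [Wi, GW].
- Evaluating a Taylor series at approximations of the coordinates is a device of [BC2].
- Proposition III.1.1 is inspired by the field of norms and by the examples of [KT].
- The dévissage by slopes follows [Co] and [FF, ch. 10].

We do not know whether Theorem C holds for fields that are not of finite dimension. We also do not reprove that, for Berger's fields, a finite extension and one operator $N$ suffice; see §V.2.

## I. Reminders and complements

We pass freely from a field $K\subset L\subset\overline K$ to its completion, which changes neither $G_L$ nor the depths. We use Ax's theorem [Ax] in the following form: if $x\in C$ and $v(gx-x)\ge k$ for all $g\in G_L$, then there is $y\in L$ with $v(x-y)\ge k-2$. In particular $C^{G_L}=\widehat L$.

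A semilinear representation is *trivial* if it has an invariant basis. Subobjects and quotients of a trivial $C$-representation are trivial.

### I.1. The depth

The depth of a finite extension $M/L$ is the infimum of $-v(w)$ over the elements $w$ of trace $1$. It lies between $0$ and $v([M:L])$.

**Lemma I.1.1.** *Let $N/M/L$ and $L'/L$ be algebraic extensions.*

1. *We have $\delta(N/L)\le\delta(N/M)+\delta(M/L)$, with equality if $N/L$ is finite.*
2. *We have $\delta(ML'/L')\le\delta(M/L)$.*
3. *If $y\neq0$ has minimal polynomial $h$ of degree $k$ over $L$, then $\delta(L(y)/L)\le v(h'(y))-(k-1)v(y)$.*

*Proof.* (1) Suppose that $N/L$ is finite. Transitivity of the trace gives one inequality. Multiplying two elements of trace $1$ gives the other.

In general, let $N'\subset N$ be finite over $L$. An element of $N'M$ of trace $1$ over $M$ is an element of $N'M'$ of trace $1$ over $M'$, for some $M'\subset M$ finite over $L$. Apply the finite case to $N'M'/M'/L$.

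(2) We may assume that $M/L$ is finite. Given $\epsilon>0$, choose a basis $(x_i)$ of $M$ such that $v(\sum a_ix_i)\le\min_i v(a_ix_i)+\epsilon$ for all $a_i\in L$. Let $(y_i)$ be the dual basis for the trace. Then $v(\mathrm{Tr}(y_ix))\ge v(x)-v(x_i)-\epsilon$ for all $x\in M$, so
$$v(x_iy_i)\ge-\delta(M/L)-\epsilon. \tag{1}$$
For an $L$-embedding $\sigma:M\to\overline K$, the sum $\sum x_i\sigma(y_i)$ is $1$ if $\sigma$ is the inclusion and $0$ otherwise. Hence $\sum x_i\mathrm{Tr}_{ML'/L'}(y_i)=1$. For some $i$ we therefore have $v(\mathrm{Tr}_{ML'/L'}\,y_i)-v(y_i)\le-v(x_iy_i)\le\delta(M/L)+\epsilon$.

(3) The element $y^{k-1}/h'(y)$ has trace $1$. ∎

Shallow extensions are thus stable under towers, finite composita, conjugation and passage to subextensions.

By [GR, §6.6], $\widehat L$ is perfectoid if and only if $\Omega_{\mathcal O_{\overline K}/\mathcal O_L}=0$. In that case almost purity gives $\delta(\overline K/L)=0$, and $H^1(G_L,\mathcal O_C)$ is killed by the maximal ideal of $\mathcal O_L$.

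**Lemma I.1.2.** *If $\overline K/L$ is shallow, then $\widehat L$ is perfectoid.*

*Proof.* Let $M/L$ be finite, and scale the $x_i$ above so that $0\le v(x_i)<1$. By inequality (1), there is a constant $c$, independent of $M$, such that $p^c$ times the separability idempotent $\sum x_i\otimes y_i$ lies in $\mathcal O_M\otimes_{\mathcal O_L}\mathcal O_M$. So $p^c$ kills $\Omega_{\mathcal O_M/\mathcal O_L}$, and hence $\Omega_{\mathcal O_{\overline K}/\mathcal O_L}$. The latter module is $p$-divisible, so it is zero. ∎

**Proposition I.1.3.** *Let $L/K$ be shallow and let $W$ be a finite-dimensional continuous $C$-representation of $G_K$. If $W$ is trivial for $G_L$, it is trivial for $G_K$.*

*Proof.* Choose an invariant valuation on $W$ and put $\delta=\delta(L/K)$. Let $w\in W^{G_L}$ and $k>0$. There are finite extensions $F_0\subset F_1\subset\cdots$ of $K$ in $L$ such that $v(gw-w)\ge k+j$ for $g\in G_{F_j}$.

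Choose $\beta_j\in F_j$ of trace $1$ over $F_{j-1}$ with $v(\beta_j)\ge-\delta(F_j/F_{j-1})-2^{-j}$. Put $\alpha_j=\beta_1\cdots\beta_j$, so that $v(\alpha_j)\ge-\delta-1$. Put $w_0=w$ and
$$w_j=\sum_{g\in G_{F_0}/G_{F_j}}g(\alpha_jw).$$
Modulo vectors of valuation at least $k+j-\delta-1$, the vector $w_j$ is independent of the choice of representatives and is equal to $w_{j+1}$. So the $w_j$ converge to a vector $w'$ fixed by $G_{F_0}$, with $v(w'-w)\ge k-\delta-1$.

Apply this to a basis, with $k$ large. We get a basis fixed by an open subgroup, and Hilbert's theorem 90 finishes the proof. ∎

### I.2. The theorems of Tate and Sen

We give proofs, since we need these results for arbitrary valuations.

**Lemma I.2.1.** *Let $M/F$ be cyclic of degree $p^2$, with intermediate field $M_1$. Put $\delta_1=\delta(M_1/F)$ and $\delta_2=\delta(M/M_1)$. Then*
$$\delta_2\ge\min\Bigl(\bigl(p-1+\tfrac1p\bigr)\delta_1,\ 1-\tfrac{1-\delta_1}{p}\Bigr).$$

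*Proof.* Extensions of degree prime to $p$ have depth $0$, so we may assume that $F$ contains $\zeta=\zeta_p$. We may also assume that $\delta_2<1$. Let $\sigma$ generate $\mathrm{Gal}(M/F)$. Put $\tau=\sigma^p$, $e=1/(p-1)$ and $d_i=e\delta_i$. By Lemma I.1.1(3), $\tau-1$ raises valuations on $M$ by at least $d_2$, and $\sigma-1$ raises valuations on $M_1$ by at least $d_1$.

For $x\in M$, let $f=\prod_{i=0}^{p-1}(Y-\tau^ix)\in M_1[Y]$. Then $f(\sigma x)=(f-\sigma f)(\sigma x)$ has valuation at least $pv(x)+d_1$. So $v(\sigma x-\tau^ix)\ge v(x)+d_1/p$ for some $i$. Hence $\sigma-1$ raises valuations on $M$ by at least $b=\min(d_1/p,d_2)$.

Let $0<\epsilon<e-d_2$. Take $w\in M$ of trace $1$ over $M_1$ with $v(w)\ge-\delta_2-\epsilon$. The element $u=\prod_{j=2}^{p-1}(\tau-\zeta^j)\,w$ satisfies $(\tau-\zeta)u=1$ and $v(u)\ge-d_2-\epsilon$. Therefore
$$\beta=(\tau-1)u=1+(\zeta-1)u$$
is a unit, and $\tau\beta=\zeta\beta$.

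Write $\sigma\beta/\beta=1+y$. Then $y\in M_1$, $v(y)\ge e-d_2-\epsilon+b$, and $\mathrm N_{M_1/F}(1+y)=\zeta$. Expanding the norm gives $\zeta-1=\mathrm{Tr}(z)+\mathrm N(y)$ with $v(z)\ge v(y)$. Hence $e\ge\min(\delta_1+v(y),\,pv(y))$.

Letting $\epsilon$ tend to $0$, we find $d_2\ge\min(\delta_1,1/p)+b$. In particular $d_2\ge d_1/p$, so $b=d_1/p$. Multiply by $p-1$. ∎

**Corollary I.2.2.** *Let $M/F$ be a $\mathbf Z_p$-extension that is not shallow, and let $\delta_1,\delta_2,\dots$ be the depths of its successive layers. Then $c=\sum(1-\delta_n)$ is finite. The normalized traces extend to a projector $R:\widehat M\to\widehat F$ with $v(Rx)\ge v(x)-c$. If $\gamma$ generates $\mathrm{Gal}(M/F)$, then $\gamma-1$ is bijective on $\ker R$, and its inverse lowers valuations by at most $c+2$.*

*Proof.* Some $\delta_n$ is positive. By the lemma, the $\delta_n$ then increase, and eventually $1-\delta_{n+1}\le(1-\delta_n)/p$. This gives the first two assertions.

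Suppose that $Rx=0$ and $v(\gamma x-x)\ge k$. Ax's theorem gives $y\in F$ with $v(x-y)\ge k-2$. Since $y=R(y-x)$, we get $v(x)\ge k-c-2$. So $\gamma-1$ is injective on $\ker R$, with closed image. The image is dense, because $\gamma-1$ is bijective on each finite level of $\ker R$. ∎

The constant $c$ does not increase when $F$ is replaced by a finite extension inside $M$.

**Corollary I.2.3.** *Suppose that $K_\infty/K$ is not shallow. This holds if $K$ is of cyclotomic type.*

1. *For $n$ large, let $\gamma$ generate $\mathrm{Gal}(K_\infty/K_n)$. There is $c$ such that for all $i\ne0$, the operator $\chi(\gamma)^i\gamma-1$ is bijective on $\widehat K_\infty$, and its inverse lowers valuations by at most $c+v(i)$.*
2. *If $L/K$ is shallow and $i\ne0$, then $C(i)^{G_L}=0$.*
3. *If $K$ is of cyclotomic type, then $H^1(G_K,C(i))=0$ for $i\ne0$. Moreover $L/K$ is shallow if and only if $\widehat L$ is not perfectoid.*

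*Proof.* A field of cyclotomic type satisfies the hypothesis by Lemma I.1.2.

(1) On $\ker R$ the operator is a small perturbation of $\gamma-1$, uniformly in $i$. On $K_n$ it is the scalar $\chi(\gamma)^i-1$.

(2) This follows from (1) and Proposition I.1.3.

(3) The vanishing follows from (1), almost purity, and the injectivity of restriction to $G_{K_n}$. If $L/K$ is shallow, then $\widehat L$ is not perfectoid, by Lemma I.1.2.

Conversely, suppose that $\widehat L$ is not perfectoid. Then $L_\infty/L$ is not shallow, so $\delta(L_n/L)\ge n-c'$ for some $c'$. For $F\subset L$ finite over $K$, we get
$$\delta(F/K)=\delta(K_n/K)+\delta(F_n/K_n)-\delta(F_n/F)\le c'+\delta(F_n/K_n).$$
The last term tends to $\delta(F_\infty/K_\infty)=0$. ∎

**Proposition I.2.4.** *Let $V$ be a $p$-adic representation of $G_K$ such that $C\otimes V$ is trivial. Then $G_L$ acts trivially on $V$ for some shallow extension $L/K$.*

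*Proof.* Let $\rho:G_K\to\mathrm{GL}_d(\mathbf Z_p)$ describe $V$. There is $P\in\mathrm{GL}_d(C)$ with $g(P)=P\rho(g)$. Multiplying $P$ on the left by an algebraic matrix and making a finite extension of $K$, we may assume that $P\equiv1\bmod p$.

Let $F^n$ be the field cut out by $\rho\bmod p^n$, and put $\Delta_n=\delta(F^{n+1}/F^n)$. We show that $\Delta_n=0$ for $n\gg0$.

Let $n\ge3$ and $k=n-2$. Ax's theorem gives a matrix $P_n$ over $F^n$ with $P_n\equiv P\bmod p^k$. For $Z=p^{-n}P_n^{-1}P$ and $g\in G_{F^n}$, we have
$$g(Z)-Z\equiv p^{-n}(\rho(g)-1)\bmod p^k.$$
Each entry of the right-hand side is a homomorphism $\psi:G_{F^n}\to\mathbf Z/p^k$. If $\Delta_n>0$, Lemma I.1.1 lets us choose $\psi$ so that $\psi\bmod p$ cuts out an extension of depth at least $\Delta_n/d^2$. Then $\psi$ cuts out a cyclic extension $M/F^n$ of degree $p^k$.

By Ax's theorem, the corresponding entry of $Z$ is congruent modulo $p^{k-2}$ to some $z\in M$. If $\psi(\sigma)=1$, then $\sigma z-z-1$ has valuation at least $k-2$ and trace $-p^k$. So $\delta(M/F^n)\le2$.

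On the other hand, by Lemma I.2.1, the $j$-th layer of $M/F^n$ has depth at least
$$\min\bigl((3/2)^{j-1}\Delta_n/d^2,\ 1/2\bigr).$$
Summing over $j\le k$ shows that $\Delta_n\to0$.

Now fix $j$ with $(3/2)^{j-1}\ge2jd^2$. Fix $n_0\ge j+2$ such that $s=\sup_{n\ge n_0}\Delta_n$ is less than $1/(2j)$. For $n\ge n_0$, the first $j$ layers of $M$ lie in $F^{n+j}$. Hence $js\ge\min(2j\Delta_n,1/2)$, and so $s\ge2\Delta_n$. Thus $s\ge2s$, and $s=0$. ∎

### I.3. Equivariant bundles and $(\varphi,\Gamma_K)$-modules

Let $A=W(\mathcal O_{C^\flat})$, let $\theta:A\to\mathcal O_C$ be Fontaine's map, and put $\xi=p-[p^\flat]$ and $t=\log[\varepsilon]$. The ring $B$ is the Fréchet completion of $A[1/p,1/[p^\flat]]$ for the Gauss norms. Let $X$ be the Fargues–Fontaine curve. We use the following facts from [FF].

1. Vector bundles on $X$ are the same as finite free $B$-modules with a bijective semilinear $\varphi$. For $\lambda=k/h$ in lowest terms, the bundle $\mathcal O(\lambda)$ has a basis $e_1,\dots,e_h$ with $\varphi e_i=e_{i+1}$ for $i<h$ and $\varphi e_h=p^{-k}e_1$. Every bundle is a direct sum of bundles $\mathcal O(\lambda)$, and it is semistable exactly when only one $\lambda$ occurs. Tensor products of semistable bundles are semistable, and $H^0(X,\mathcal O)=\mathbf Q_p$.
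2. The bundle $\mathcal O(k/h)$ is the direct image of a line bundle of degree $k$ on $X_h=X\otimes\mathbf Q_{p^h}$. On $X_h$, closed points have degree $1$ and line bundles of degree $0$ are trivial.
3. An element $a\in C^\flat$ of valuation $1$ gives a map $\theta_a:B\to C_a=A[1/p]/(p-[a])$ and a closed point $x_a\in X$ with residue field $C_a$. We have $x_a=x_{a'}$ if and only if $\theta_{a'}([a])=p$. The point $\infty=x_{p^\flat}$ has completed local ring $B_{\rm dR}^+$.

An *equivariant bundle* is a $\varphi$-module over $B$ with a continuous semilinear action of $G_K$ that commutes with $\varphi$. We write $\mathcal E(x)$ for its fibre at $x$ and $\widehat{\mathcal E}$ for its completion at $\infty$. Each stable lattice in $\widehat{\mathcal E}[1/t]$ defines an equivariant bundle, called a *modification* of $\mathcal E$.

**Definition I.3.1.** An equivariant bundle $\mathcal E$ is:

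- *flat* if the $C$-representation $\mathcal E(\infty)$ is trivial;
- *de Rham* if it has a flat modification;
- *étale* if it is semistable of slope $0$, that is, if $\mathcal E=V\otimes\mathcal O$ for a $p$-adic representation $V$;
- *constant over $L$* if it is $G_L$-isomorphic to a direct sum of bundles $\mathcal O(\lambda)$ on which $G_L$ fixes the bases $(e_i)$.

Flatness passes to stable subbundles, quotient bundles, duals and tensor products.

Suppose that $\widehat K_\infty$ is perfectoid. Galois descent identifies equivariant bundles with $(\varphi,\Gamma_K)$-modules over the Robba ring of $\widehat K_\infty^\flat$ ([FF, ch. 9 and 11], [KL]). We use the two terms interchangeably. For the fields of [Be1], this is the category of $(\varphi,\Gamma_K)$-modules over $\mathbf B^\dagger_{{\rm rig},K}$, and de Rham means that the connection is locally trivial [Be2, théorème 2.2.7 and §2.3]. The flat modification is then Berger's $\mathbf N_{\rm dR}$.

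## II. Construction of $(\varphi,\Gamma_K)$-modules

In this chapter we define the functor $\mathcal M$ and prove that it is fully faithful. The arguments follow those of [Be1, §II] and [FF, ch. 10].

### II.1. Lattices at infinity

**Lemma II.1.1.** *Suppose that $K_\infty/K$ is not shallow, and let $L/K$ be shallow. An equivariant bundle has at most one modification that is flat for $G_L$. If it has one, this modification is $G_K$-stable and flat for $G_K$.*

*Proof.* Let $\Xi,\Xi'$ be two such lattices, and let $i$ be maximal with $\Xi\subset t^i\Xi'$. We get a nonzero $G_L$-map $C^d\to C(i)^d$, so $i=0$ by Corollary I.2.3. By symmetry, $\Xi=\Xi'$.

For $g\in G_K$, both $\Xi$ and $g\Xi$ are flat over the shallow extension $L\cdot gL$. So $g\Xi=\Xi$. Now apply Proposition I.1.3. ∎

In the rest of this chapter, $K$ is of cyclotomic type. Then $H^0(G_K,C(i))$ and $H^1(G_K,C(i))$ vanish for $i\neq0$. By successive approximation, $\theta$ identifies $B_{\rm dR}^{G_K}$ with $K$. In the same way, if $\mathcal E$ is flat, then $W=\mathcal E(\infty)^{G_K}$ is identified with $\widehat{\mathcal E}[1/t]^{G_K}$, and $\widehat{\mathcal E}=B_{\rm dR}^+\otimes_KW$. In particular, a bundle is de Rham if and only if $\widehat{\mathcal E}[1/t]$ is a trivial $B_{\rm dR}$-representation.

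**Lemma II.1.2.** *The map $\mathrm{Fil}\mapsto\mathrm{Fil}^0(B_{\rm dR}\otimes_KW)$ is a bijection from the finite decreasing filtrations of $W$ to the stable lattices of $B_{\rm dR}\otimes_KW$.*

*Proof.* A filtration is recovered from its lattice $\Xi$ by $\mathrm{Fil}^i=W\cap t^i\Xi$.

Conversely, let $\Xi$ be a stable lattice and put $\Xi_0=B^+_{\rm dR}\otimes W$. The image of $t^i\Xi\cap\Xi_0$ in $C\otimes W$ is stable, so it equals $C\otimes\mathrm{Fil}^i$ for a subspace $\mathrm{Fil}^i\subset W$.

Let $Q=\Xi_0/(t^i\Xi\cap\Xi_0)$. The image of $\mathrm{Fil}^i$ in $Q$ lies in $(tQ)^{G_K}$. This group is zero, because $tQ$ is an iterated extension of copies of $C(j)$ with $j\ge1$. So $\mathrm{Fil}^0(B_{\rm dR}\otimes W)\subset\Xi$. The two lattices have the same elementary divisors relative to $\Xi_0$, so they are equal. ∎

### II.2. From filtered $(\varphi,G_K)$-modules to $(\varphi,\Gamma_K)$-modules

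If $G_K$ acts on an abelian group $M$, let $M^{\rm sh}$ be the union of the $M^{G_L}$ for $L/K$ shallow. It is a $G_K$-stable subgroup. Put $K_0^{\rm sh}=B^{\rm sh}$.

**Definition II.2.1.** A *$(\varphi,G_K)$-module* is a finite free $K_0^{\rm sh}$-module $D$ with a bijective semilinear $\varphi$ and a commuting semilinear action of $G_K$. We require that the action on $\mathcal E(D)=B\otimes D$ is continuous, and that $D$ has a basis fixed by $G_L$ for some shallow $L/K$.

Clearly $\mathcal E(D)^{\rm sh}=D$. By Proposition I.1.3, $\mathcal E(D)$ is flat. So $D_K=\mathcal E(D)(\infty)^{G_K}$ is a $K$-vector space whose dimension is the rank of $D$.

**Definition II.2.2.** A *filtered $(\varphi,G_K)$-module* is a $(\varphi,G_K)$-module $D$ with a decreasing, exhaustive and separated filtration on $D_K$. We let $\mathcal M(D)$ be the modification of $\mathcal E(D)$ given by $\mathrm{Fil}^0(B_{\rm dR}\otimes_KD_K)$.

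**Proposition II.2.3.** *The functor $\mathcal M$ is a fully faithful $\otimes$-functor with values in de Rham $(\varphi,\Gamma_K)$-modules.*

*Proof.* Only fullness needs an argument. A map $\mathcal M(D)\to\mathcal M(D')$ induces an equivariant map $B_{\rm dR}\otimes D_K\to B_{\rm dR}\otimes D'_K$. On invariants this is a map $D_K\to D_K'$. It is filtered, by the formula $\mathrm{Fil}^i=W\cap t^i\Xi$. The given map therefore also respects the flat lattices, and comes from a map $\mathcal E(D)\to\mathcal E(D')$. Now apply $(\cdot)^{\rm sh}$. ∎

## III. Construction of filtered $(\varphi,G_K)$-modules

In this chapter we prove that a flat bundle becomes constant over a shallow extension. This provides the inverse of $\mathcal M$.

### III.1. Tilts of shallow extensions

Put $L^\flat=(C^\flat)^{G_L}$.

**Proposition III.1.1.** *For any $K$, the union of the $L^\flat$ for $L/K$ shallow is dense in $C^\flat$.*

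*Proof.* For $j\ge0$, put $\epsilon_j=1/(p(j+1)^2+1)$ and choose $\varpi_j=p^{\epsilon_j}\in\overline K$. Then $\sum\epsilon_j<\infty$ and $p^j\epsilon_j\to\infty$. Let $\epsilon=\min_jp^j\epsilon_j$, so that $0<\epsilon<1$.

Let $x\in\mathcal O_{C^\flat}$ and $n\ge0$. We identify $\mathcal O_{C^\flat}/p^\flat$ with $\mathcal O_{\overline K}/p$. Choose $y_0\in\mathcal O_{\overline K}$ with the same class as $x^{1/p^n}$. Then choose $y_1,y_2,\dots$ such that
$$y_{j+1}^p+\varpi_jy_{j+1}=y_j.$$
Let $L$ be generated over $K$ by all the $\varpi_j$ and $y_j$.

By Lemma I.1.1(3), adjoining $\varpi_j$ has depth $0$. Adjoining $y_{j+1}$ next has depth at most $v(py_{j+1}^{p-1}+\varpi_j)=\epsilon_j$, because its minimal polynomial is a monic integral factor of the displayed equation. So $L/K$ is shallow.

Lift the class of $y_j$ to $\tilde y_j\in\mathcal O_{C^\flat}$. For $g\in G_L$ we have
$$v\bigl(\tilde y_{j+1}^{\,p^{j+1}}-\tilde y_j^{\,p^j}\bigr)\ge p^j\epsilon_j,\qquad v\bigl(g\tilde y_j^{\,p^j}-\tilde y_j^{\,p^j}\bigr)\ge p^j.$$
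So the $\tilde y_j^{\,p^j}$ converge to an element $y\in L^\flat$ with $v(y-x^{1/p^n})\ge\epsilon$. Then $v(y^{p^n}-x)\ge p^n\epsilon$, and $n$ is arbitrary. The union of the $L^\flat$ is a field, so it is dense in $C^\flat$. ∎

### III.2. Solutions near infinity

**Proposition III.2.1.** *Let $K$ have finite dimension, let $\mathcal E$ be flat, and let $k\ge1$. There are a shallow extension $L/K$ and $k$ distinct points $x_a\ne\infty$, with $a\in L^\flat$, such that each fibre $\mathcal E(x_a)$ has a basis fixed by $G_L$.*

The proof occupies the rest of this section.

For $r\ge2$, let $A_r$ be the $p$-adic completion of $A[y]$, where $y=\xi/p^r$. The ring $A_r$ has no $p$-torsion, and $A_r/p=(\mathcal O_C/p)[y]$. So $y$ is not a zero divisor. Moreover $A_r/y=\mathcal O_C$ and $t\in p^ryA_r$.

The group $G_K$ acts continuously on $A_r$, and $[u]\to1$ in $A_r$ when $u\to1$ in $C^\flat$. Since $[p^\flat]=p(1-p^{r-1}y)$, there is a continuous map $B\to A_r[1/p]$. There are also natural maps $A_r\to A_s$ for $s\ge r$.

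We may replace $K$ by the completion of any shallow extension. We use this freedom to arrange three things.

**(a)** The map $\mathrm{GL}_d(B)\to\mathrm{GL}_d(C)$ is onto, as one sees from elementary matrices and Teichmüller lifts. So $\mathcal E$ has a basis $e_1,\dots,e_d$ whose image in $\mathcal E(\infty)$ is invariant. After a finite extension, the matrices of $G_K$ in this basis lie in $\mathrm{GL}_d(A_2)$. For every $r\ge2$, they then lie in $1+y\mathrm M_d(A_r)$.

**(b)** If $K_\infty/K$ is shallow, we replace $K$ by $\widehat K_\infty$. Choose a minimal family $T_1,\dots,T_m$ such that $\widetilde K=K_\infty(T_1^{1/p^\infty},\dots,T_m^{1/p^\infty})$ has perfectoid completion. By Lemma I.1.2, $\widetilde K$ is not shallow over the subfield obtained by omitting one $T_j$. In particular $\mathrm{Gal}(\widetilde K/K_\infty)$ is open in $\mathbf Z_p^m$.

We make a finite extension and replace the $T_j$ by suitable roots, so that this group is $\mathbf Z_p^m$. Define $\kappa_j$ by $g(T_j^\flat)=\varepsilon^{\kappa_j(g)}T_j^\flat$, and let $\gamma_1,\dots,\gamma_m$ be the basis of the group dual to the $\kappa_j$.

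Corollary I.2.2 applies to each $\gamma_j$ and gives commuting projectors $R_j$ on the completion of $\widetilde K$. This completion is therefore a topological direct sum
$$\widehat K_\infty\oplus Y_1\oplus\dots\oplus Y_m,\qquad Y_j=\mathrm{im}\bigl((1-R_j)R_{j-1}\cdots R_1\bigr).\tag{2}$$
Every summand is stable under all the $\gamma_i$. On $Y_j$, the operator $\gamma_j-1$ is bijective, and its inverse lowers valuations by at most a constant $c_0$.

**(c)** If $K\neq K_\infty$, we go up the cyclotomic tower until Corollary I.2.3(1) applies to a generator of $\Gamma_K$.

Now fix $r\ge2$ with $r>c_0$. Let $S$ be the divided power polynomial ring over $A_r$ in variables $Z_1,\dots,Z_m$. We let $G_K$ act on it by
$$g(Z_j)=Z_j+\kappa_j(g)\,t.$$
Let $S^n$ be the ideal spanned by the $y^iZ^\alpha/\alpha!$ with $i+|\alpha|\ge n$. It is stable under $G_K$, and $S^{n+1}\cap yS=yS^n$.

The quotient $P_n=S^n/S^{n+1}$ is free over $\mathcal O_C$, with basis the $y^{n-|\alpha|}Z^\alpha/\alpha!$ for $|\alpha|\le n$. This basis defines a $G_K$-invariant valuation on $P_n[1/p]$. In the graded ring we have $t=\eta y$, with $\eta\in C^\times$ and $v(\eta)\ge r$. So $P_n[1/p]$ is the space of homogeneous polynomials of degree $n$ in $t,Z_1,\dots,Z_m$ over $C$. For a cocycle $f$, put $v(f)=\inf_gv(f(g))$.

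**Lemma III.2.2.** *There is an integer $c\geq0$ with the following property. For $n\ge1$, every continuous cocycle $f:G_K\to yP_{n-1}[1/p]$ is the coboundary of an element $F\in P_n[1/p]$ with $v(F)\ge v(f)-c-v(n)$.*

*Proof.* We correct $f$ by a bounded number of coboundaries. Each step except the last loses a constant independent of $n$.

The monomials in $t$ and the $Z_j$ are orthogonal and fixed by $G_{\widetilde K}$. Applying almost purity to each coefficient, we may assume that $f$ vanishes on $G_{\widetilde K}$. Its values are still divisible by $t$, and their coefficients lie in the completion of $\widetilde K$.

We decompose the restriction of $f$ to $\mathrm{Gal}(\widetilde K/K_\infty)$ according to (2). Put $\partial_j=\partial/\partial Z_j$. Then $\gamma_j$ acts by its action on coefficients, composed with $\exp(t\partial_j)$. The operator $\exp(t\partial_j)-1$ raises valuations by at least $r>c_0$. So $\gamma_j-1$ is bijective on the polynomials with coefficients in $Y_j$, with the same bound $c_0$. Since the group is abelian, the $Y_j$-component $f_j$ of $f$ is the coboundary of $(\gamma_j-1)^{-1}f_j(\gamma_j)$.

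On the polynomials with coefficients in $\widehat K_\infty$, we have
$$\gamma_j-1=t\,\partial_ju_j,\qquad u_j=\sum_{i\ge0}\frac{(t\partial_j)^i}{(i+1)!}.$$
The $u_j$ are commuting isometric automorphisms. For the corresponding component $f_0$, write $f_0(\gamma_j)=t\,u_j\omega_j$, with $\omega_j$ of degree $n-1$. Then $v(\omega_j)\ge v(f_0)-v(\eta)$.

The cocycle relation gives $\partial_i\omega_j=\partial_j\omega_i$. So there is a homogeneous polynomial $F_0$ with $\partial_jF_0=\omega_j$ for all $j$. In the divided power basis, $\partial_j$ merely shifts the coefficients. We can therefore take $v(F_0)\ge\min_jv(\omega_j)$. The component $f_0$ is the coboundary of $F_0$.

After these corrections, the cocycle vanishes on $G_{K_\infty}$. It therefore comes from a cocycle of $\Gamma_K$ with values in $P_n[1/p]^{G_{K_\infty}}=\widehat K_\infty t^n$. If $K=K_\infty$, we are done. Otherwise we conclude by (c), losing $v(n)$ and one more constant. ∎

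*Proof of Proposition III.2.1.* Let $M=\bigoplus Se_i$. By (a), $S^nM/S^{n+1}M=P_n^d$ as a $G_K$-module. Put $b_n=cn+v(n!)$, so that $b_n\le(c+1)n$.

Fix $i$ and put $w_0=e_i$. We construct $w_1,w_2,\ldots\in M[1/p]$ such that
$$w_n-w_{n-1}\in p^{-b_n}S^nM,\qquad (g-1)w_n\in p^{-b_n}yS^nM\quad(g\in G_K).$$
The second condition holds for $n=0$, by (a).

Suppose that $w_{n-1}$ has been constructed. The class of $(g-1)w_{n-1}$ is a continuous cocycle with values in $p^{-b_{n-1}}yP_{n-1}^d$. By the lemma, it is the coboundary of some $F\in p^{-b_n}P_n^d$. Lift $F$ to a combination $\widetilde F$ of the elements $y^{n-|\alpha|}(Z^\alpha/\alpha!)e_l$ with $|\alpha|\le n$, with coefficients in $p^{-b_n}A_r$. Put $w_n=w_{n-1}-\widetilde F$.

Then $(g-1)w_n\in p^{-b_n}S^{n+1}M$. The reduction of $\widetilde F$ modulo $y$ is the reduction of $F$. It is invariant, because the coboundary of $F$ is divisible by $y$. So $(g-1)w_n$ is also divisible by $y$. This completes the induction.

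Put $s=r+c+2$, so that $y\in p^{c+2}A_s$. By Proposition III.1.1, there are a shallow extension $L/K$ and elements $a_j\in L^\flat$ so close to $T_j^\flat$ that
$$z_j=\log[T_j^\flat/a_j]\in p^{c+3}A_s.$$
For $g\in G_L$ we have $g(z_j)=z_j+\kappa_j(g)t$. So $Z_j\mapsto z_j$ defines a $G_L$-equivariant map $S\to A_s$. It sends $S^n$ into $p^{(c+2)n}A_s$.

The images of the $w_n$ therefore converge. Their limit is fixed by $G_L$ and is congruent to $e_i$ modulo $p$. Thus $A_s[1/p]\otimes_B\mathcal E$ has a basis fixed by $G_L$.

Finally, let $a\in C^\flat$ satisfy $v(p^\flat/a-1)\ge p^s$. Then
$$\theta_a(\xi)=p\,\theta_a(1-[p^\flat/a])\in p^s\mathcal O_{C_a},$$
so $\theta_a$ factors through $A_s[1/p]$.

For a given $a'$, the set of $a$ with $x_a=x_{a'}$ is a coset of a copy of $\mathbf Z_p$. It is compact, hence closed and nowhere dense in $C^\flat$. By Proposition III.1.1, after enlarging $L$ we can choose $k$ such elements $a\in L^\flat$ whose points are distinct and different from $\infty$. The maps $\theta_a$ are $G_L$-equivariant, and the proposition follows. ∎

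### III.3. The monodromy theorem

**Theorem III.3.1.** *Let $K$ have finite dimension. An equivariant bundle is flat if and only if it is constant over a shallow extension of $K$.*

*Proof.* The condition is sufficient by Proposition I.1.3. Conversely, let $\mathcal E$ be flat. We may replace $K$ by the completion of a shallow extension finitely many times.

*Step 1: $\mathcal E$ is semistable of slope $\lambda$.* The bundle $\mathcal O(\lambda)^\vee\otimes\mathcal E$ is étale and flat. So it equals $V\otimes\mathcal O$, where $V=\mathrm{Hom}(\mathcal O(\lambda),\mathcal E)$, and $C\otimes V$ is trivial. By Proposition I.2.4, $G_L$ acts trivially on $V$ for some shallow $L$. Every isomorphism $\mathcal O(\lambda)^n\to\mathcal E$ is then $G_L$-equivariant.

*Step 2: a flat extension $0\to\mathcal O(\lambda)\to\mathcal F\to\mathcal O\to0$ with $\lambda=k/h>0$ splits over a shallow extension.* Apply Proposition III.2.1 to $\mathcal F$. We obtain $L$ and points $x_1,\dots,x_k$, with residue fields $C_1,\dots,C_k$.

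The coordinate along $e_1$ is an equivariant linear form $\mathcal O(\lambda)(x_j)\to C_j$. It corresponds to a point of $X_h$ above $x_j$. So the kernel of $\mathcal O(\lambda)\to\bigoplus_jC_j$ is the direct image of a line bundle of degree $0$ on $X_h$. As a bundle, this kernel is therefore $\mathcal O^h$.

The fibre $\mathcal F(x_j)$ contains a $G_L$-invariant vector outside $\mathcal O(\lambda)(x_j)$. Sending that vector to $0$, we extend the linear form equivariantly to $\mathcal F(x_j)$. Put
$$\mathcal F'=\ker\Bigl(\mathcal F\to\bigoplus_jC_j\Bigr).$$
This bundle is an extension of $\mathcal O$ by $\mathcal O^h$, so it is étale. It is flat, because it agrees with $\mathcal F$ near $\infty$. By Step 1, after enlarging $L$, the group $G_L$ acts trivially on $H^0(X,\mathcal F')$. Any lift of $1\in H^0(X,\mathcal O)$ to this space splits $\mathcal F$.

*Step 3: the general case.* We use induction on the rank. Suppose that $\mathcal E$ is not semistable. Let $\mathcal E'$ be the first step of its Harder–Narasimhan filtration, and put $\mathcal E''=\mathcal E/\mathcal E'$. Both are flat, so we may assume that both are constant.

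The bundle $\mathcal H=\mathcal Hom(\mathcal E'',\mathcal E')$ is then an equivariant direct sum of flat semistable bundles of positive slopes. By Step 1, we may assume that $\mathcal H=\bigoplus_i\mathcal O(\lambda_i)$ is constant.

Let $\mathcal F\subset\mathcal Hom(\mathcal E'',\mathcal E)$ be the inverse image of $\mathcal O\cdot\mathrm{id}_{\mathcal E''}$. It is a flat extension of $\mathcal O$ by $\mathcal H$. Its pushouts along the projections $\mathcal H\to\mathcal O(\lambda_i)$ are flat, so by Step 2 they split over a shallow extension $L$. Hence $\mathcal F$ splits over $L$, and $\mathcal E\simeq\mathcal E'\oplus\mathcal E''$ is constant over $L$. ∎

*Proof of Theorem A.* By Proposition II.2.3, only essential surjectivity remains. Let $\mathbf M$ be a de Rham $(\varphi,\Gamma_K)$-module, and let $\mathcal E$ be its flat modification.

By Theorem III.3.1, $\mathcal E=B\otimes_{\mathbf Q_p}\Delta$, where $\Delta$ is a $\varphi$-module over $\mathbf Q_p$ that is fixed by $G_L$ for some shallow $L$. Hence
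$$D=\mathcal E^{\rm sh}=K_0^{\rm sh}\otimes_{\mathbf Q_p}\Delta$$
is a $(\varphi,G_K)$-module with $\mathcal E(D)=\mathcal E$. By Lemma II.1.2, the lattice $\widehat{\mathbf M}$ comes from a filtration on $D_K$. For this filtration, $\mathbf M=\mathcal M(D)$. ∎

## IV. Frobenius slopes

In this chapter $K$ is of cyclotomic type. We determine when $\mathcal M(D)$ is étale.

For a filtered $(\varphi,G_K)$-module $D$, put
$$t_H(D)=\sum_ii\dim_K\mathrm{gr}^iD_K,\qquad t_N(D)=-\deg\mathcal E(D).$$
If $D=K_0^{\rm sh}\otimes\Delta$ as above, then $t_N(D)$ is the valuation of the determinant of $\varphi$ on $\Delta$. A basis of $D_K$ adapted to the filtration shows that
$$\deg\mathcal M(D)=t_H(D)-t_N(D).\tag{3}$$

A *subobject* of $D$ is a sub-$(\varphi,G_K)$-module $D'$ such that $\mathcal E(D')$ is a subbundle of $\mathcal E(D)$. We give $D'_K$ the induced filtration. We say that $D$ is *admissible* if $t_H(D)=t_N(D)$ and $t_H(D')\le t_N(D')$ for every subobject $D'$.

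*Proof of Theorem B.* The Harder–Narasimhan filtration is stable under $G_K$. So $\mathcal M(D)$ is étale if and only if it has degree $0$ and all its stable subbundles have degree at most $0$.

The bundles $\mathcal M(D)$ and $\mathcal E(D)$ have the same generic fibre, so their stable subbundles correspond. A stable subbundle of $\mathcal E(D)$ is flat. By Theorem III.3.1, it is therefore $\mathcal E(D')$ for a subobject $D'$. The corresponding subbundle of $\mathcal M(D)$ is $\mathcal M(D')$. The theorem now follows from (3). ∎

In particular, the de Rham representations of $G_K$ are equivalent to the admissible filtered $(\varphi,G_K)$-modules.

## V. Applications to $p$-adic representations

We now prove Theorems C and D, and compare our category with Fontaine's.

### V.1. Crystalline representations

*Proof of Theorem C.* Let $V$ be de Rham. By Theorem III.3.1, a modification of $V\otimes\mathcal O$ is of the form $B\otimes\Delta$, with $\Delta$ fixed by $G_L$ and $L/K$ shallow. Restrict to $X\smallsetminus\{\infty\}=\operatorname{Spec}B_{\rm cris}^{\varphi=1}$ and extend scalars to $B_{\rm cris}$. This gives an isomorphism
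$$B_{\rm cris}\otimes V\simeq B_{\rm cris}\otimes\Delta$$
compatible with $\varphi$ and $G_L$.

Conversely, a $G_L$-invariant basis of $B_{\rm cris}\otimes V$ spans a lattice of $B_{\rm dR}\otimes V$ that is flat for $G_L$. If $K_\infty/K$ is not shallow, Lemma II.1.1 shows that $V$ is de Rham. ∎

*Proof of the Corollary.* The depth of a finite extension of $\mathbf Q_p$ differs from the valuation of its different by at most $1$. By [CG, §2], an algebraic extension of $\mathbf Q_p$ has bounded different if and only if it is fixed by some $G^w$. So $K=\mathbf C_p^H$ is of cyclotomic type, and the fixed fields of the $G^w$ are cofinal among its shallow extensions. Apply Theorem C. ∎

### V.2. The monodromy operator

For $x\in K^\times$, let $\kappa_x$ be its Kummer cocycle. Put $\ell=\log[p^\flat]$, so that $g(\ell)=\ell+\kappa_p(g)t$ and $\varphi(\ell)=p\ell$. Put $N=-d/d\ell$ on $B[\ell]$.

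By a *$(\varphi,N,G_K)$-module* we mean a finite-dimensional $(\varphi,N)$-module $D$ over $W(k)[1/p]$ with a commuting continuous semilinear action of $G_K$. Here $k$ may be any perfect $G_K$-stable subfield of $\mathcal O_{C^\flat}$. We impose no finiteness on the action, so this includes Fontaine's modules.

The construction of [Be1] attaches to $D$ the equivariant bundle
$$(B[\ell]\otimes D)^{N=0}=\exp(\ell N)(B\otimes D),\tag{4}$$
and then modifies it according to a filtration. The bundle (4) is $B\otimes D$, with $g$ acting by $\exp(\kappa_p(g)tN)\circ g$.

Suppose that $K$ and $D$ are as in [Be1]. Choose a shallow extension $L$ such that $G_L$ fixes $D$ and $L^\flat$ contains an element $a$ close to $p^\flat$. Then $\log[a]=\ell+\log[a/p^\flat]$ is fixed by $G_L$. So $\exp(\log[a]N)D$ is fixed by $G_L$, and it spans the $(\varphi,G_K)$-module attached to (4). The operator $N$ is now recorded in the descent datum $g\mapsto\exp(\log[ga/a]\,N)\circ g$.

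Berger's theorem says that, for his fields, every $(\varphi,G_K)$-module arises in this way. We show that this fails whenever the valuation is not discrete.

**Lemma V.2.1.** *Suppose that $K$ is not discretely valued. Let $0<\epsilon\le1$ and $\mathfrak a=\{x\in K:v(x)\ge\epsilon\}$. If $K^\times/(K^\times)^p(1+\mathfrak a)$ is finite, then $K$ is perfectoid.*

*Proof.* Let $x\in\mathcal O_K$. By finiteness, there are $\alpha,\beta\in K$, of distinct valuations in $(0,\epsilon/2p)$, and a unit $u$ such that
$$1+\alpha^px\equiv u^p(1+\beta^px)\bmod\mathfrak a.$$
Then $(\alpha-u\beta)^px\equiv(u-1)^p\bmod\mathfrak a$, and $v((\alpha-u\beta)^p)<\epsilon/2$. So $x$ is a $p$-th power modulo elements of valuation at least $\epsilon/2$.

Choose $\varpi\in K$ with $0<pv(\varpi)\le\epsilon/2$. Frobenius is surjective on $\mathcal O_K/\varpi^p$. By successive approximation it is surjective on $\mathcal O_K/p$. ∎

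*Proof of Theorem D.* Let $U=H^1(G_K,\mathbf Z_p(1))$, which is the $p$-adic completion of $K^\times$. Let $U_0\subset U$ be the subgroup generated by $\mathbf Z_p\kappa_p$ and the classes of the elements of $1+p^2\mathcal O_K$.

We first show that $U/U_0$ is not a torsion group. Suppose that it is. By Baire's theorem, the closure of $U_0$ contains $p^nU$ for some $n$. So every $x\in K^\times$ satisfies
$$x^{p^n}\in p^{\mathbf Z}\,(1+p^2\mathcal O_K)\,(K^\times)^{p^{n+1}}.$$
For $x$ in a subgroup of finite index, the factor $p^{\mathbf Z}$ can be omitted. For such $x$ there is $y\in K^\times$ with $(x/y^p)^{p^n}\equiv1\bmod p$, and hence $v(x/y^p-1)\ge p^{-n}$. By Lemma V.2.1, $K$ is perfectoid, which is a contradiction.

Choose $c\in U$ with no nonzero multiple in $U_0$, and let $V$ be the corresponding extension of $\mathbf Q_p$ by $\mathbf Q_p(1)$. Push out $V\otimes\mathcal O$ along the map $\mathbf Q_p(1)\otimes\mathcal O\to\mathcal O(1)$ given by $t$. We obtain a modification $\mathcal E$ of $V\otimes\mathcal O$. It is the extension of $\mathcal O$ by $\mathcal O(1)$ with class $ct\in H^1(G_K,B^{\varphi=p})$. Since $\theta(t)=0$, the bundle $\mathcal E$ is flat, so $V$ is de Rham.

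Suppose that $V\otimes\mathcal O$ comes from a filtered $(\varphi,N,G_K)$-module $D$. This means that (4) is its flat modification, which is $\mathcal E$ by Lemma II.1.1. Then $D=D_0\oplus D_1$, with $D_0$ and $D_1$ lines of Frobenius slopes $0$ and $-1$. Comparing Harder–Narasimhan filtrations, we get equivariant isomorphisms $B\otimes D_0\simeq\mathcal O$ and $B\otimes D_1\simeq\mathcal O(1)$. Under these, $N:D_0\to D_1$ becomes a scalar in $B^{\varphi=1}=\mathbf Q_p$.

It follows that there are $\nu\in\mathbf Q_p$ and $b\in B^{\varphi=p}$ such that
$$(c(g)-\nu\kappa_p(g))\,t=g(b)-b\qquad(g\in G_K).$$
Applying $\theta$ gives $\theta(b)\in K$. For $n$ large, we have $p^n\theta(b)=\log w$ with $w\in1+p^2\mathcal O_K$. Then $p^nb-\log[w^\flat]$ lies in $B^{\varphi=p}\cap\ker\theta=\mathbf Q_pt$. So $p^n(c-\nu\kappa_p)=\kappa_w$ in $U\otimes\mathbf Q$. This contradicts the choice of $c$. ∎

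## Appendix. List of notation

- Introduction: $K$, $v$, $C$, $G_L$, $L_n$, $\Gamma_K$, $\delta(M/L)$.
- I.3: $A$, $B$, $\theta$, $\xi$, $t$, $X$, $\mathcal O(\lambda)$, $\theta_a$, $C_a$, $x_a$, $\mathcal E(x)$, $\widehat{\mathcal E}$.
- II.2: $M^{\rm sh}$, $K_0^{\rm sh}$, $\mathcal E(D)$, $D_K$, $\mathcal M(D)$.
- III: $L^\flat$, $A_r$, $\widetilde K$, $S^n$, $P_n$.
- IV: $t_H$, $t_N$.
- V.2: $\kappa_x$, $\ell$.
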